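# Adjoint Cohomology of the Flag Algebras and of the Parabolic Nilradicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in all degrees, the cohomology with adjoint coefficients of the nilradical of any parabolic subalgebra of a complex simple Lie algebra. The same theorem gives all the cohomology of $\Omega^1\otimes\mathcal E$, for every irreducible homogeneous bundle $\mathcal E$ on every flag variety. Outside type $F_4$, each irreducible representation occurs in at most one degree; in type $F_4$ this fails in a way which is described exactly. For the most contracted Cayley–Klein algebra $so_{0,\dots,0}(N+1)$, the adjoint cohomology has total dimension $(N+1)!\,(N^2+9N+2)/12$.

## 1 Introduction

This paper computes the cohomology groups which govern the contractions onto a basic class of nilpotent Lie algebras. Its starting point is the work of de Azcárraga, Herranz, Pérez Bueno and Santander [1], who found the central extensions of the Cayley–Klein (CK) algebras in order to see how cohomology responds to contraction. The last member of that family is the flag algebra $\mathfrak n$. With trivial coefficients, its cohomology is given in every degree by Kostant's theorem [2]. The $N(N+1)/2-1$ extensions found in [1] correspond to the permutations with two inversions.

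There are two reasons for going further. First, a contraction is the reverse of a deformation, and deformations are controlled by $H^*(\mathfrak n,\mathfrak n)$ [3]. Kostant's theorem does not apply, because the coefficients are not a module for the ambient simple algebra. Second, the same obstacle appears in geometry. Bott's theorem [4] gives the cohomology of the irreducible homogeneous bundles on a flag variety, but the cotangent bundle is completely reducible only in the Hermitian symmetric case. For its twists, Bott's theorem gives only the first page of a spectral sequence.

Several cases are known. Leger and Luks [5] found $H^1(\mathfrak n,\mathfrak n)$ and $H^2(\mathfrak n,\mathfrak n)$ for the nilradical of a Borel subalgebra. Cagliero and Tirao [6] treated the Heisenberg and the free two-step nilpotent algebras in all degrees. Lachowska and Qi [7] used the Bernstein–Gelfand–Gelfand (BGG) resolution to compute with bundles which are not completely reducible, and Hemelsoet and Voorhaar [8] made this a computer algorithm. We know of no formula covering all types, parabolics and degrees. We start from the complex used in [7, 8], and obtain its differentials from the translation functors of Jantzen [9] and Bernstein–Gelfand [10].

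Sec. 2 introduces the algebras and the notation. Sec. 3 contains the calculation. The solution is stated in sec. 4, together with its consequences for nilradicals, flag varieties and the flag algebra. Sec. 5 gives examples, and sec. 6 says what remains open.

## 2 The CK algebras and the parabolic nilradicals

The CK algebra $so_{\omega_1,\dots,\omega_N}(N+1)$ is spanned by the matrices

$$\Omega_{ab}=e_{ba}-\omega_{ab}\,e_{ab},\qquad \omega_{ab}=\omega_{a+1}\cdots\omega_b,\qquad 0\le a<b\le N. \tag{2.1}$$

The generators with $\omega_{ab}=0$ span an ideal, which is the nilradical of a parabolic subalgebra of $sl(N+1)$. When every $\omega_a$ vanishes we get the flag algebra of strictly lower triangular matrices. Complexification does not change the dimensions of cohomology groups, so we work over $\mathbb C$, and we allow any Cartan type.

Let $\mathfrak g$ be simple, with Cartan subalgebra $\mathfrak t$, roots $\Phi$, positive roots $\Phi^+$, simple roots $\Delta$ and Weyl group $W$. Let $\rho$ be the half-sum of the positive roots. We write $\ell$ for the length and $\le$ for the Bruhat order. An *arrow* $w\to w'$ means that $w<w'$ and $\ell(w')=\ell(w)+1$. Put

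$$\mathfrak n=\bigoplus_{\beta\in\Phi^+}\mathfrak g_{-\beta},\qquad \mathfrak i=\bigoplus_{\beta\in I}\mathfrak g_{-\beta}, \tag{2.2}$$

where $I\subseteq\Phi^+$ is any upper set for the usual order on roots. These $\mathfrak i$ are the ideals of $\mathfrak t\oplus\mathfrak n$ contained in $\mathfrak n$. They include the nilradicals of all standard parabolic subalgebras.

Let $V$ be the finite-dimensional irreducible $\mathfrak g$-module with highest weight $\Lambda-\rho$. Thus $\langle\Lambda,\alpha^\vee\rangle\ge1$ for all $\alpha\in\Delta$. For an integral weight $\mu$, let $H^q_\mu$ be the subspace of weight $\rho-\mu$ in $H^q(\mathfrak n,\operatorname{Hom}(V,\mathfrak i))$. The problem is to find

$$P_\mu(t)=\sum_q \dim H^q_\mu\;t^q. \tag{2.3}$$

The answer will depend on the set

$$S=\{\,w\in W:\ \mu-w\Lambda\in I\,\}. \tag{2.4}$$

For a non-empty set $R\subseteq W$, let $q(R)$ be the length which occurs most often in $R$, taking the smallest in case of a tie. Define

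$$p(R)=\Big|\sum_{w\in R}(-1)^{\ell(w)}\Big|\;t^{\,q(R)},\qquad p(\emptyset)=0. \tag{2.5}$$

## 3 Cohomology with coefficients in an ideal

### 3.1 Setting up the problem: the BGG complex

Let $M(\xi)$ be the Verma module with highest weight $\xi-\rho$, and let $\mathcal O_\Lambda$ be the block of category $\mathcal O$ containing $M(\Lambda)$. We use four standard results, all presented in [12, ch. 6, 7, 10].

**(R1)** [11]. The modules $M(w\Lambda)$ are submodules of $M(\Lambda)$, with $M(w'\Lambda)\subseteq M(w\Lambda)$ when $w\le w'$. There are signs $\epsilon(w,w')$ on the arrows, with product $-1$ around every square, such that the signed inclusions make the modules $\bigoplus_{\ell(w)=q}M(w\Lambda)$ into a resolution of $V$.

**(R2)** [9]. For $\nu$ dominant integral, the translation functor $T$ from $\Lambda$ to $\nu$ is exact, and $TM(w\Lambda)\cong M(w\nu)$.

**(R3)** [9]. For a simple reflection $s$, let $\theta_s$ be translation to the $s$-wall and back. It comes with adjunction maps $\mathrm{id}\to\theta_s$ (the unit) and $\theta_s\to\mathrm{id}$ (the counit). If $w<ws$, the inclusion induces an isomorphism $\theta_sM(ws\Lambda)\cong\theta_sM(w\Lambda)$. The unit and counit then give an exact sequence

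$$0\to M(w\Lambda)\to\theta_sM(w\Lambda)\cong\theta_sM(ws\Lambda)\to M(ws\Lambda)\to0. \tag{3.1}$$

**(R4)** [10]. A projective functor is a direct summand of tensoring with a finite-dimensional module; $T$ and $T\theta_s$ are examples. Two projective functors on $\mathcal O_\Lambda$ are isomorphic if their values on $M(\Lambda)$ have the same character.

Verma modules are free of rank one over $U(\mathfrak n)$. By (R1), $H^*_\mu$ is the cohomology of the complex $C_\mu(\mathfrak i)$ formed by the vectors of weight $\rho-\mu$ in

$$\bigoplus_{w\in W}\operatorname{Hom}_{\mathfrak n}(M(w\Lambda),\mathfrak i).$$

A homomorphism sending the generator of $M(w\Lambda)$ into $\mathfrak g_{-\beta}$ has weight $\rho-w\Lambda-\beta$. Hence $C_\mu(\mathfrak i)$ has one basis vector in degree $\ell(w)$ for each $w\in S$. It is a subcomplex of the analogous complex $C_\mu(\mathfrak g)$, so it suffices to find the differential of the latter.

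For a module $X$ in category $\mathcal O$, put

$$J(X)=\big((X/\mathfrak nX)_{\mu-\rho}\big)^*.$$

This contravariant functor is exact on sequences of modules with Verma flags, since these are $U(\mathfrak n)$-free. Also, $J(M(\xi))$ is a line for $\xi=\mu$ and is zero otherwise.

Write $\mu=x\nu$, with $\nu$ dominant and $x\in W$ of minimal length. Let $F(X)$ be the summand of $X\otimes\mathfrak g$ in the block of $M(\nu)$. The Killing form identifies $\operatorname{Hom}_{\mathfrak n}(X,\mathfrak g)$ with $\operatorname{Hom}_{\mathfrak n}(X\otimes\mathfrak g,\mathbb C)$, naturally in $X$. Therefore

$$C_\mu(\mathfrak g)=\bigoplus_{w\in W} JF\,M(w\Lambda), \tag{3.2}$$

with differential induced by the signed inclusions.

### 3.2 The three types of weights

We first sort the weights $\mu$ into three types. For each type we then identify the functor $F$, read off the differential, and compute the cohomology.

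Put

$$\gamma=\nu-\Lambda,\qquad Y=\{\xi\in W\nu:\ \xi-\Lambda\in\Phi\cup\{0\}\},\qquad D=\{\delta\in\Delta:\ (\nu,\delta)=0\}.$$

The reflections in $D$ generate the stabiliser $W_\nu$. Since $x$ is minimal, $xD\subseteq\Phi^+$. Moreover, $u\mapsto xu$ is an order isomorphism from $W_\nu$ to $xW_\nu$, with $\ell(xu)=\ell(x)+\ell(u)$.

If $w\in S$ then $w^{-1}\mu\in Y$. So $P_\mu=0$ when $Y$ is empty.

**Proposition 3.1.** *If $Y$ is not empty, then $\mu$ is of one of the following types.*

* *Type I: $\gamma=0$, and $Y$ consists of $\Lambda$ and the $s_\alpha\Lambda$ with $\alpha\in\Delta$, $\langle\Lambda,\alpha^\vee\rangle=1$.*
* *Type II: $\gamma$ is a root and $Y=\{\nu\}$. Either $D$ consists of at most three mutually orthogonal roots, or $D=\{\delta,\delta'\}$ is of type $A_2$ and $\gamma=-\delta-\delta'$.*
* *Type III: $\mathfrak g$ has two root lengths, $\gamma$ is short, and $Y=\{\nu,s_\alpha\nu\}$, where $\alpha\in\Delta$ and $s_\alpha\nu-\Lambda$ is long. The roots of $D$ are mutually orthogonal. We have $|D|\le2$, and $|D|\le1$ unless $\mathfrak g$ is of type $F_4$.*

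*Proof.* Let $\xi\in Y$ and $\alpha\in\Delta$ satisfy $\langle\xi,\alpha^\vee\rangle=-m<0$. The weight $\beta=\xi-\Lambda$ of $\mathfrak g$ has $\langle\beta,\alpha^\vee\rangle<-m$, so $\beta+m\alpha$ is also a weight of $\mathfrak g$. Thus $s_\alpha\xi\in Y$, and

$$|\xi-\Lambda|^2-|s_\alpha\xi-\Lambda|^2=m\,\langle\Lambda,\alpha^\vee\rangle\,|\alpha|^2>0. \tag{3.3}$$

Repeating this step leads from any $\xi\in Y$ to $\nu$. Hence $\gamma\in\Phi\cup\{0\}$.

Suppose $\gamma=0$. If $\Lambda-\beta\in W\Lambda$ for a root $\beta$, comparing norms gives $\langle\Lambda,\beta^\vee\rangle=1$. Then $\beta$ is simple and $\Lambda-\beta=s_\beta\Lambda$. This is type I.

Suppose $\gamma\ne0$. There are at most two root lengths, so (3.3) allows at most one step. Any $\xi\ne\nu$ in $Y$ therefore equals $s_\alpha\nu$, where $\xi-\Lambda$ is long and both $\gamma$ and $\alpha$ are short.

There is at most one such $\alpha$. Types $B_n$ and $G_2$ have only one short simple root. In types $C_n$ and $F_4$, give the short roots norm one. Then (3.3) gives $\langle\nu,\alpha^\vee\rangle=\langle\Lambda,\alpha^\vee\rangle=1$, so $(\gamma,\alpha)=0$ and $\xi-\Lambda=\gamma-\alpha$. For a second such root $\alpha'$ we would have

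$$(\gamma-\alpha,\gamma-\alpha')=1+(\alpha,\alpha')>0.$$

Then $\alpha-\alpha'$ would be a root, which is impossible for simple roots.

It remains to describe $D$. For $\delta\in D$ we have $(\gamma,\delta)=-(\Lambda,\delta)<0$. The roots in $D\cup\{\gamma\}$ thus have pairwise non-positive products and a positive semidefinite Gram matrix. They form a finite or affine Dynkin diagram in which $\gamma$ is joined to every other vertex. The only such diagram containing a triangle is $A_2^{(1)}$, which gives $\gamma=-\delta-\delta'$. The only one in which a vertex has more than three neighbours is $D_4^{(1)}$. It would give $2\gamma=-\sum_{\delta\in D}\delta$, which is impossible in the root lattice.

In type III, $\nu-s_\alpha\Lambda=\gamma+\langle\Lambda,\alpha^\vee\rangle\alpha$ is a root, and $\alpha\notin D$. This excludes $\gamma=-\delta-\delta'$, since the coefficients of that root would have mixed signs. The bounds on $|D|$ follow case by case. $F_4$ has no three mutually orthogonal simple roots, and $G_2$ has only one simple root besides $\alpha$. In $B_n$ we have $\gamma=\pm e_i$. In $C_n$ we have $\alpha=e_i-e_{i+1}$ and $\gamma=\pm(e_i+e_{i+1})$. Each of these $\gamma$ has negative product with at most one simple root. ∎

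In type I,

$$S=\{xs_\alpha:\ \alpha\in\Delta,\ \langle\Lambda,\alpha^\vee\rangle=1,\ x\alpha\in I\}. \tag{3.4}$$

All these elements have length $\ell(x)+1$, because $x\alpha>0$. The differential vanishes and $P_\mu=p(S)$.

In the other types, let $\widehat S$ be the set of $w$ for which $\mu-w\Lambda$ is a root. It indexes a basis of $C_\mu(\mathfrak g)$. With $s=s_\alpha$ in type III,

$$\widehat S=xW_\nu\quad\text{(type II)},\qquad \widehat S=xW_\nu\sqcup xW_\nu s\quad\text{(type III)}. \tag{3.5}$$

The root attached to $xu$ is $xu\gamma$. The root attached to $xus$ is long. If $w\le w'$, then $w\Lambda-w'\Lambda$ is a sum of positive roots. Hence **$S$ is an upper set of $\widehat S$**.

### 3.3 The differentials

For $R\subseteq W$, let $K(R)$ be the vector space with basis $R$, graded by length, with the operator

$$dw=\sum_{w'\in R,\ w\to w'}\epsilon(w,w')\,w'.$$

In type III, $\widehat S$ is a disjoint union of *pairs* $\{xu,xus\}$ with $u\in W_\nu$. The *sign* of a pair is the sign of the root $xu\alpha$. It is positive exactly when $xu<xus$. Let $S_+$ and $S_-$ be the parts of $S$ lying in positive and in negative pairs.

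Since $(\alpha,\delta)\le0$ for $\delta\in D$, the difference $u'\alpha-u\alpha$ is a non-negative combination of $D$ whenever $u\le u'$. Consequently

$$u\le u'\ \text{ and }\ xu\alpha>0\quad\Longrightarrow\quad xu'\alpha>0. \tag{3.6}$$

**Proposition 3.2.** *In type II, $C_\mu(\mathfrak i)\cong K(S)$. In type III, $C_\mu(\mathfrak i)\cong K(S_+)\oplus K(S_-)$.*

*Proof.* The character of $FM(\Lambda)$ is the sum of the characters of the $M(\xi)$ with $\xi\in Y$. By (R2)–(R4),

$$F\cong T\quad\text{(type II)},\qquad F\cong T\theta_s\quad\text{(type III)}.$$

Put $L(w)=JTM(w\Lambda)$. It is a line for $w\in xW_\nu$ and is zero otherwise. For $w\le w'$ in $xW_\nu$, the exact functor $T$ turns the inclusion into an injective endomorphism of $M(\mu)$, which is an isomorphism. Identify each of these lines with $L(x)$ through the inclusion in $M(x\Lambda)$. Then all the maps $L(w)\to L(w')$ become the identity. By (3.2), this proves the claim for type II.

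In type III, put $G(w)=JT\theta_sM(w\Lambda)$. By (R3), the inclusion identifies the lines $G(w)$ and $G(ws)$ of a pair. Apply $JT$ to (3.1) and use $L(xus)=0$. For a positive pair, the unit induces an isomorphism $G(xu)\to L(xu)$. For a negative pair, the counit induces an isomorphism $L(xu)\to G(xu)$. We use these maps to identify every $G(w)$, $w\in\widehat S$, with $L(x)$.

Let $w\le w'$ belong to the pairs of $u$ and $u'$. By the lifting property of the Bruhat order, the shorter members of these pairs satisfy $m\le m'$. The longer members are ordered in the same way. Under the identifications within pairs, the map $G(w)\to G(w')$ is the map $G(m)\to G(m')$. There are three cases.

* *The signs agree.* Then $xu\le xu'$, and the map is also identified with $G(xu)\to G(xu')$. By naturality of the unit or of the counit, it is the map $L(xu)\to L(xu')$, which is the identity.
* *The first pair is negative and the second positive.* Then $m=xus$ and $m'=xu'$. By naturality of the unit, the composite $G(m)\to G(m')\cong L(m')$ factors through $L(m)=0$. The map is zero.
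* *The first pair is positive and the second negative.* Then $xu=m\le m'<xu'$, contrary to (3.6).

So the differential of $C_\mu(\mathfrak g)$ has coefficient $\epsilon(w,w')$ on arrows within one sign, and coefficient zero on all other arrows. Restricting it to the basis vectors in $S$ gives the claim. ∎

### 3.4 The cohomology of the reduced complexes

**Type II.** If $D$ is empty, then $S$ has at most one element and $P_\mu=p(S)$.

Suppose $D$ is non-empty and orthogonal. Identify $W_\nu$ with the cube of subsets of $D$. Every square of the cube anticommutes, so after changing signs in the basis, $K(xW_\nu)$ is the augmented cochain complex of a simplex. This is acyclic. The complement of $S$ is a simplicial complex $\Sigma$ on at most three vertices, and the long exact sequence gives

$$H^{\ell(x)+j}(K(S))\cong\widetilde H^{\,j-2}(\Sigma). \tag{3.7}$$

These groups vanish when $\Sigma$ is void or contractible. Table I lists the remaining cases.

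Suppose $D$ is of type $A_2$. Then $u\gamma$ is negative for $\ell(u)\le1$, and so is $xu\gamma$. If $S$ is not empty, it consists of the top element of $xW_\nu$ and at most two elements just below it. Each of the latter maps onto the top one.

| Case | $\sum_{w\in S}t^{\ell(w)-\ell(x)}$ | $t^{-\ell(x)}P_\mu$ |
|---|---|---|
| $\Sigma=\{\emptyset\}$ | $t$, or $2t+t^2$, or $3t+3t^2+t^3$ | $t$ |
| $\Sigma$ has two components | $t^2$, or $t+3t^2+t^3$, or $2t^2+t^3$ | $t^2$ |
| $\Sigma$ is three points | $3t^2+t^3$ | $2t^2$ |
| $\Sigma$ is a hollow triangle | $t^3$ | $t^3$ |
| $A_2$, one element in $S$ | $t^3$ | $t^3$ |
| $A_2$, three elements in $S$ | $2t^2+t^3$ | $t^2$ |

**Table I.** The weights of type II with $D\neq\emptyset$ and non-zero cohomology.

Every line agrees with (2.5). In the acyclic cases the alternating sum in (2.5) vanishes. Thus $P_\mu=p(S)$ in type II.

**Type III.** Fix a sign. The pairs of that sign contained in $S$ span a subcomplex of $K(S_\pm)$. Indeed, in the notation of the last proof, $m\in S$ implies $m'\in S$. Filter this subcomplex by $\ell(u)$. The graded pieces are sums of isomorphisms between the two members of a pair, so the subcomplex is acyclic.

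The quotient has as basis the $w\in S_\pm$ with $ws\notin S$. Each such $w$ is the longer member of its pair. It is $xus$ for the positive sign and $xu$ for the negative sign. The two quotients are therefore $K(S_{\rm long})$ and $K(S_{\rm short})$, where

$$S_{\rm long/short}=\{\,w\in S:\ ws\notin S,\ \ \mu-w\Lambda\text{ is long/short}\,\}. \tag{3.8}$$

By (3.6), and because $S$ is an upper set, each of these sets is order isomorphic to a convex subset of $W_\nu$. Now $W_\nu$ is a point, a segment or a square. A full square is acyclic. Any other convex subset occupies at most two consecutive lengths. If it occupies two, its differential is a non-zero row or column. In every case the cohomology is given by (2.5), so

$$P_\mu=p(S_{\rm long})+p(S_{\rm short}). \tag{3.9}$$

Finally, suppose $|D|\le1$. If all pairs have the same sign, then $C_\mu(\mathfrak i)\cong K(S)$, with $S$ an upper set of a segment or a square. As in type II, $P_\mu=p(S)$. Otherwise $D=\{\delta\}$ and $\widehat S$ is the chain

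$$xs\to x\to xs_\delta\to xs_\delta s,$$

whose middle map is zero. The set $S$ is a final segment. Its cohomology is zero if $|S|$ is even, and is a line in the lowest degree of $S$ if $|S|$ is odd. Again $P_\mu=p(S)$.

## 4 The adjoint cohomology groups

### 4.1 The structure of the cohomology

Sec. 3 has proved the following theorem.

**Theorem 4.1.** *Let $\mathfrak g$ be a complex simple Lie algebra, let $\mathfrak i\subseteq\mathfrak n$ be as in (2.2), and let $V$ be the finite-dimensional irreducible module with highest weight $\Lambda-\rho$. For an integral weight $\mu$, put $S=\{w\in W:\mu-w\Lambda\in I\}$.*

* *If $\mathfrak g$ is not of type $F_4$, the weight $\rho-\mu$ occurs in $H^*(\mathfrak n,\operatorname{Hom}(V,\mathfrak i))$ with multiplicity*
$$\Big|\sum_{w\in S}(-1)^{\ell(w)}\Big|,$$
*and in at most one degree. That degree is the most frequent length in $S$, the smallest being taken in case of a tie.*
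* *For $F_4$ the same holds unless $\mu$ is of type III. In that case the rule is applied separately to the two sets (3.8), and the results are added.*

Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra containing $\mathfrak t\oplus\mathfrak n$, with nilradical $\mathfrak u$. Let $P$ be the corresponding subgroup of the simply connected group $G$. Let $E_\eta$ be the irreducible $P$-module with highest weight $\eta$, and let $\mathcal E_\eta$ be the associated bundle on $G/P$.

**Corollary 4.2.** *Take $\mathfrak i=\mathfrak u$ and $\mu=\eta+\rho$. The coefficient of $t^q$ in $P_\mu$ equals both*

* *the multiplicity of $E_\eta^*$ in the $\mathfrak l$-module $H^q(\mathfrak u,\operatorname{Hom}(V,\mathfrak u))$, and*
* *the multiplicity of $V$ in $H^q(G/P,\Omega^1\otimes\mathcal E_\eta)$.*

*Proof.* Use the Hochschild–Serre spectral sequence for $\mathfrak u\subseteq\mathfrak n$. By Kostant's theorem for $\mathfrak l$, the weights of $H^j(\mathfrak n\cap\mathfrak l,E_{\eta'}^*)$ are $\rho-u(\eta'+\rho)$, each occurring once, where $u$ has length $j$ in the Weyl group of $\mathfrak l$. Since $\mu$ is strictly dominant for $\mathfrak l$, the weight $\rho-\mu$ arises only for $j=0$ and $\eta'=\eta$. This proves the first statement.

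For a $P$-module $E$ with associated bundle $\mathcal E$, Bott's formula [4] reads

$$\operatorname{Hom}_G\big(V,H^q(G/P,\mathcal E)\big)\cong H^q\big(\mathfrak u,\operatorname{Hom}(V,E)\big)^{\mathfrak l}.$$

The fibre of $\Omega^1$ is $(\mathfrak g/\mathfrak p)^*\cong\mathfrak u$, and $\mathfrak u$ acts trivially on $E_\eta$. Taking $E=\mathfrak u\otimes E_\eta$ gives the second statement. ∎

For trivial $V$, this determines $H^*(\mathfrak u,\mathfrak u)$ for every parabolic nilradical. The twists of the tangent bundle follow by Serre duality. Outside $F_4$, no cancellation takes place in the equivariant Euler characteristic of any of these bundles.

### 4.2 The dimensions for the flag algebra

Put $n=N+1$. For a permutation $x$ of $1,\dots,n$, set $x(0)=0$ and $x(n+1)=n+1$. Define five numbers:

* $e(x)$ is $1$ if $x(1)<x(n)$, and $0$ otherwise.
* $a(x)$ counts the $1\le j\le n-1$ with $x(j)<x(j+1)$.
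* $b(x)$ counts the $1\le j\le n-2$ with $x(j)<x(j+1)<x(j+2)$.
* $A(x)$ counts the $(i,j)\ne(1,n)$ with $x(i-1)<x(j)<x(i)<x(j+1)$.
* $B(x)$ counts the $(i,j)$ with $x(j)<x(i-1)<x(j+1)<x(i)$.

In the last two, $1\le i,j\le n$.

**Corollary 4.3.** *For $\mathfrak n=so_{0,\dots,0}(N+1)$ with $N\ge1$,*

$$\sum_q\dim H^q(\mathfrak n,\mathfrak n)\,t^q=\sum_{x}t^{\ell(x)}\Big[e(x)+t\big(a(x)+A(x)\big)+t^2\big(b(x)+B(x)\big)\Big], \tag{4.1}$$

$$\dim H^*(\mathfrak n,\mathfrak n)=\frac{N^2+9N+2}{12}\,(N+1)!. \tag{4.2}$$

*Proof.* Take $\mathfrak g=sl(n)$, $\Lambda=\rho$ and $I=\Phi^+$. Type III does not occur. By (3.4), type I gives the term $a(x)$.

For type II, write $\gamma=e_i-e_j$. The weight $\rho+\gamma$ is dominant exactly when $i\ne j+1$. The set $D$ consists of those of $e_{i-1}-e_i$ and $e_j-e_{j+1}$ which exist. Minimality of $x$ means $xD\subseteq\Phi^+$. We apply sec. 3.4.

* If $(i,j)=(1,n)$, then $D$ is empty. This gives $e(x)$.
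* If $i=j+2$, then $D$ is of type $A_2$ and $|S|=3$. This gives $b(x)$.
* If $D$ consists of two orthogonal roots, the roots $u\gamma$ are the $e_k-e_l$ with $k\in\{i,i-1\}$ and $l\in\{j,j+1\}$. Cohomology occurs when $x$ makes exactly three of them positive, or exactly one. These are the patterns counted by $A(x)$ and $B(x)$, respectively.
* If $D=\{\delta\}$, cohomology occurs when $x\gamma<0<x(\gamma+\delta)$. These are the patterns in $A(x)$ with $i=1$ or $j=n$.

This proves (4.1). There are $(n-2)(n-3)$ ordered choices of two disjoint pairs of adjacent positions. So the averages of $e,a,b,A,B$ over all permutations are

$$\frac12,\qquad\frac{n-1}2,\qquad\frac{n-2}6,\qquad\frac{n-2}3+\frac{(n-2)(n-3)}{24},\qquad\frac{(n-2)(n-3)}{24}.$$

Their sum is $(n^2+7n-6)/12$, which gives (4.2). ∎

For $N\ge3$, the coefficient of $t^2$ in (4.1) is

$$\dim H^2(\mathfrak n,\mathfrak n)=\Big[\frac{N(N+1)}2-1\Big]+N(N-1)+N+(N-1), \tag{4.3}$$

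a case covered by [5]. The four terms come from $e$, $a$, $A$ and $b$.

The first term is the number of central extensions found in [1]. The third counts classes of weights $2\alpha_1,\dots,2\alpha_N$, and these are the CK parameters. Indeed, the derivative of the CK bracket with respect to $\omega_k$ at $\omega=0$ is a non-zero cocycle of weight $2\alpha_k$, and no one-cochain has that weight. The CK family thus accounts for $N$ of the $(3N^2+3N-4)/2$ infinitesimal deformations of the flag algebra.

## 5 Examples: $N=2,3$ and the exception in $F_4$

### 5.1 $so_{0,0}(3)$

This is the $(1+1)$ Galilei, or Heisenberg, algebra. The terms $e,a,A,b,B$ contribute $1+2t$, $\;2t+2t^2+2t^3$, $\;2t^2$, $\;t^2$ and $0$. Their sum is the familiar $1+4t+5t^2+2t^3$.

### 5.2 $so_{0,0,0}(4)$

This is the first case in which all five terms appear. The total is $76$, as (4.2) requires.

| Degree | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
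|---|---|---|---|---|---|---|---|
| $e$ | 1 | 3 | 5 | 3 | | | |
| $a$ | | 3 | 6 | 9 | 9 | 6 | 3 |
| $A$ | | | 3 | 6 | 7 | 2 | |
| $b$ | | | 2 | 2 | 2 | 2 | |
| $B$ | | | | 1 | | 1 | |
| $\dim H^q(\mathfrak n,\mathfrak n)$ | 1 | 6 | 16 | 21 | 18 | 11 | 3 |

**Table II.** The adjoint cohomology of $so_{0,0,0}(4)$.

### 5.3 The Borel nilradical of $F_4$

The exception in Theorem 4.1 does occur. Number the simple roots along the diagram, with $\alpha_1,\alpha_2$ long. Take $\Lambda=\rho$, $I=\Phi^+$ and

$$\gamma=-(\alpha_1+\alpha_2+2\alpha_3+\alpha_4).$$

Then $\nu$ has Dynkin labels $(0,2,0,1)$, and $\gamma-\alpha_4$ is a long root. This is type III, with $D=\{\alpha_1,\alpha_3\}$ and $s=s_4$.

Choose a linear form $f$ which vanishes on no root and whose values on $\alpha_1,\dots,\alpha_4$ are very close to $6,-7,4,-2$. Define $x$ by $x\beta>0\iff f(\beta)>0$. Then $xD\subseteq\Phi^+$.

For $v=s_4,\ 1,\ s_3,\ s_3s_4$, the values $f(\nu-v\rho)$ are close to $-7,-5,-1,1$. Replacing $v$ by $s_1v$ adds $f(\alpha_1)$ to each. Hence

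$$S=\{xs_3s_4,\ xs_1,\ xs_1s_3,\ xs_1s_3s_4\},\qquad S_{\rm short}=\{xs_1\},\qquad S_{\rm long}=\{xs_3s_4\}.$$

By (3.9), $P_\mu=t^{\ell(x)+1}+t^{\ell(x)+2}$. This weight occurs in two consecutive degrees of $H^*(\mathfrak n,\mathfrak n)$, and the Euler characteristic does not detect it.

## 6 Concluding remarks

The theorems of Kostant and Bott thus extend to adjoint coefficients and to twisted cotangent bundles, in every type and degree. The calculation closes because each weight other than those of type I involves at most eight elements of the Weyl group, whatever the rank.

The result does not finish the deformation theory of the CK family. Every CK algebra contracts to the flag algebra, so by semicontinuity (4.1) bounds its adjoint cohomology in each degree. Corollary 4.2 gives the adjoint cohomology of the ideal described in sec. 2. For the intermediate algebras themselves, a connecting homomorphism involving the reductive part remains to be found. Nor have we determined which of the classes (4.3) integrate to deformations.

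The bialgebra problems raised at the end of [1] require coefficients in $\Lambda^2\mathfrak n$, and higher differential forms require $\Lambda^k\mathfrak u$. Formula (3.2) still holds with $\mathfrak g$ replaced by $\Lambda^k\mathfrak g$. However, non-zero weights then have multiplicities, and further projective functors appear. These cases are not settled here.
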